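\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathsf{E}}
\def\Gr{{\mathbf G}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\a{\alpha}
\def\d{\delta}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the exponents in the common energy criterion\\ for small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov bounded the doubling constant of a set by the $26$th power of a parameter measuring the common energies of its subsets, and by the $36$th power of the normalized size of its largest direct sum. We lower these exponents to $4$ and $7$, and we show that the first one cannot be less than $3$. If one counts $99\%$ of the sums instead of all of them, then the optimal exponent is exactly $3$.
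}

\section{Introduction}
\label{sec:intr}

Let $A,B$ be finite non--empty subsets of an abelian group $\Gr$, and let $A+B=\{a+b : a\in A,\, b\in B\}$ be their sumset. Two standard measures of additive structure are the {\it doubling constant} $\cD[A]=|A+A|/|A|$ and the {\it common additive energy}
\[
  \E(A,B)=|\{(a,a',b,b')\in A^2\times B^2 ~:~ a+b=a'+b'\}|\,.
\]
By the Cauchy--Schwarz inequality, all subsets $X,Y$ of $A$ satisfy
\begin{equation}\label{f:CS_intr}
  \E(X,Y)\ge \frac{|X|^2|Y|^2}{|A+A|}\,.
\end{equation}
The Balog--Szemer\'edi--Gowers theorem \cite{BSz}, \cite{Gowers} (see \cite{RS} for a recent version) is a partial converse: it finds a large subset of small doubling in any set of large energy. In \cite{Sh1} Shkredov obtained a converse which controls the whole of $A+A$. It is expressed through the quantities
\[
  \cE_T[A]=\max_{X,Y\subseteq A,\ |X|\ge |A|/T}\frac{|X|^2|Y|^2}{|A|\,\E(X,Y)}\,,
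  \qquad
  \cS[A]=\max_{X,Y\subseteq A,\ |X+Y|=|X||Y|}\frac{|X||Y|}{|A|}\,.
\]
We write $\cE[A]$ for $\cE_\infty[A]$. Both $\cE_T[A]$ and $\cS[A]$ are at most $\cE[A]$, and $\cE[A]\le\cD[A]$ by \eqref{f:CS_intr}. The main theorem of \cite{Sh1}, with the exponents recorded after its proof, gives the following reverse bounds.

\begin{theorem}[Shkredov]\label{t:Sh}
For any finite $A\subseteq\Gr$ one has $\cD[A]\ll\cE_2^{26}[A]$ and $\cD[A]\ll\cS^{36}[A]$.
\end{theorem}

It is also shown in \cite{Sh1} that $\cE_T[A]$ does not control $\cD[A]$ when $T<2$. The sequel \cite{Sh2} considers partitions $A=X\sqcup Y$ only, and there the dependence is no longer polynomial. We know of no improvement of the exponents $26$ and $36$. Our first result is the following.

\begin{theorem}\label{t:main_intr}
For any finite $A\subseteq\Gr$ one has
\[
  |A\pm A|\ll \min\{\cE_2^{4}[A],\ \cE^{3}[A],\ \cS^{7}[A]\}\cdot|A|\,.
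\]
\end{theorem}

Thus, if $\E(X,Y)\ge |X||Y|^2/K$ for all $X,Y\subseteq A$ with $|X|\ge|A|/2$, then $|A+A|\ll K^4|A|$. The first two exponents drop by one when a small proportion of the sums may be discarded.

\begin{theorem}\label{t:almost_intr}
Let $B\subseteq A\subseteq\Gr$ be finite sets and let $\d\in(0,1)$. Then there is a set $P\subseteq\Gr$ such that
\begin{equation}\label{f:almost}
  |(a+B)\setminus P|\le\d|B|\quad\mbox{ for every } a\in A
\end{equation}
and
\[
  |P|\ll\d^{-1}\min\{\cE_2^3[A],\ \cE^2[A]\}\cdot|A|\,.
\]
\end{theorem}

The exponents $3$ and $2$ in Theorem \ref{t:almost_intr} are both optimal.

\begin{theorem}\label{t:lower}
$(i)$ Let $1\le T<\infty$. For infinitely many integers $m$ there are finite sets $B\subseteq A\subseteq\Z$ such that $\cE_T[A]\ll_T m\log m$, while any $P$ satisfying \eqref{f:almost} with $\d=1/100$ has $|P|\gg m^3|A|$. In particular, $\cD[A]\gg m^3$.

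$(ii)$ For any $m=2^r\ge 4$ there are subsets $B\subseteq A$ of a finite vector space over $\F_2$ such that $\cE[A]\ll m$, while any $P$ satisfying \eqref{f:almost} with $\d=1/100$ has $|P|\gg m^2|A|$. In particular, $\cD[A]\gg m^2$.
\end{theorem}

For the full sumset we do not determine the optimal exponents. Theorems \ref{t:main_intr} and \ref{t:lower} place them in $[3,4]$ for $\cE_T[A]$ with any fixed $T\ge2$, in $[2,3]$ for $\cE[A]$, and in $[2,7]$ for $\cS[A]$. The lower bound $2$ for the full sumset also follows from the recent construction of Lin and Li \cite{LL} of sets with $\cD[A]=(|A-A|/|A|)^{2-o(1)}$, because $\cE[A]\le|A-A|/|A|$. The lower bound $3$ cannot arise in this way, since $\cD[A]\le(|A-A|/|A|)^2$ for every $A$.

The paper \cite{Sh1} contains an analogue of Ruzsa's triangle inequality in which all three sumsets are replaced by energies. The bounds of Theorem \ref{t:main_intr} involving energies come from an inequality which keeps the sumset on the left (the notation is explained in Section \ref{sec:def}):
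\begin{equation}\label{f:triangle_intr}
  |B\pm C|\ll \cE_1[A;B]\,\cE_1[A;C]\,\cE[A]\,|A|\,,
  \qquad\mbox{where}\qquad \cE[A]\le 8\,\cE_2^2[A]\,.
\end{equation}
Both estimates in \eqref{f:triangle_intr} are sharp up to absolute constants, see Remark \ref{r:sharp}. Our proofs do not use the Balog--Szemer\'edi--Gowers theorem. Instead, we turn the hypothesis into a weight which is large on average on every translate $a+A$, $a\in A$, and then we count representations.

\section{Definitions}
\label{sec:def}

Unless stated otherwise, sets are finite and non--empty, and functions on $\Gr$ are non--negative and finitely supported. A set and its indicator function are denoted by the same letter. We put
\[
  (f*g)(z)=\sum_x f(x)g(z-x)\,,\qquad \langle f,g\rangle=\sum_x f(x)g(x)\,,
\]
and the norms $\|f\|_p$ are taken with respect to the counting measure. The number of representations of $z$ in a sumset is denoted by $r_{A+B}(z)$, $r_{A+B-B}(z)$ and so on. Hence $r_{A+B}=A*B$ and $\E(A,B)=\|A*B\|_2^2$. The sum $X+Y$ is {\it direct} if $|X+Y|=|X||Y|$ or, equivalently, if $\E(X,Y)=|X||Y|$.

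Following \cite{Sh1}, for $1\le T\le\infty$ we put
\[
  \cE_T[A;B]=\max_{X\subseteq A,\ |X|\ge|A|/T,\ Y\subseteq B}\frac{|X|^2|Y|^2}{|A|\,\E(X,Y)}\,,
\]
\[
  \cS[A;B]=\max_{X\subseteq A,\ Y\subseteq B,\ |X+Y|=|X||Y|}\frac{|X||Y|}{|A|}\,,
\]
and $\cE[A;B]=\cE_\infty[A;B]$. For $B=A$ these are the quantities of the introduction. They are at least $1$, and $\cE_T[A;B]$ is non--decreasing in $T$. Since $\E(X,Y)=\E(X,-Y)$, they do not change if $B$ is replaced by $-B$.

We need two lower bounds for the energy. If at least $\theta|X||Y|$ pairs $(x,y)\in X\times Y$ have $x+y\in P$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:CS}
  \E(X,Y)\ge\frac{\theta^2|X|^2|Y|^2}{|P|}\,.
\end{equation}
If $X_i$ are disjoint subsets of $X$ and $Y_j$ are disjoint subsets of $Y$, then
\begin{equation}\label{f:super}
  \E(X,Y)\ge\sum_{i,j}\E(X_i,Y_j)\,.
\end{equation}

The constants implied by $\ll$ and $\gg$ are absolute unless a subscript indicates otherwise. We write $[n]=\{1,\dots,n\}$, and logarithms are natural.

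\section{Preliminary results}
\label{sec:prelim}

Our first lemma is an $\ell^2$ form of Ruzsa's covering lemma \cite[Section 2.4]{TV}. The greedy choice in its proof is modelled on the covering lemmas of Green and Ruzsa \cite{GR} and of Sanders \cite{Sanders}.

\begin{lemma}\label{l:cover}
Let $f\not\equiv0$ be a function, $B$ a set and $\Lambda>0$. Suppose that
\begin{equation}\label{cond:cover}
  \|f*Y\|_2^2\ge\Lambda^{-1}\|f\|_1^2|Y|^2\quad\mbox{ for all } Y\subseteq B\,.
\end{equation}
Then there is a function $h$ such that
\begin{equation}\label{f:h}
  \|h\|_2^2\le9\Lambda
  \qquad\mbox{and}\qquad
  \sum_x f(x)h(b+x)\ge\|f\|_1\quad\mbox{ for all } b\in B\,.
\end{equation}
Moreover, any function $g$ supported on $B$ satisfies
\begin{equation}\label{f:weights}
  \|f*g\|_2^2\ge(9\Lambda)^{-1}\|f\|_1^2\|g\|_1^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $Y\subseteq B$ maximal subject to $\|f*Y\|_2^2\le3|Y|\|f\|_2^2$; one--element sets have this property. Put $u=f*Y$. We claim that
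\begin{equation}\label{f:u}
  \sum_x f(x)u(b+x)\ge\|f\|_2^2\quad\mbox{ for all } b\in B\,.
\end{equation}
If $b\in Y$, this follows from $u(b+x)\ge f(x)$. If $b\notin Y$, then by maximality
\[
  3(|Y|+1)\|f\|_2^2<\|f*(Y\cup\{b\})\|_2^2=\|u\|_2^2+2\sum_x f(x)u(b+x)+\|f\|_2^2\,,
\]
and \eqref{f:u} follows from $\|u\|_2^2\le3|Y|\|f\|_2^2$.

Comparing the last bound with \eqref{cond:cover}, we get $|Y|\le3\Lambda\|f\|_2^2/\|f\|_1^2$. Put $h=u\|f\|_1/\|f\|_2^2$. Then $\|h\|_2^2\le3|Y|\|f\|_1^2/\|f\|_2^2\le9\Lambda$, which together with \eqref{f:u} proves \eqref{f:h}. Finally, \eqref{f:h} gives $\langle f*g,h\rangle\ge\|f\|_1\|g\|_1$, and \eqref{f:weights} follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{c:weights}
Let $f$ be supported on $A$, let $g$ be supported on $B$, and let $Y\subseteq B$. Then
\[
  \|f*Y\|_2^2\ge\frac{\|f\|_1^2|Y|^2}{9\,\cE[A;B]\,|A|}
  \qquad\mbox{and}\qquad
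  \|f*g\|_2^2\ge\frac{\|f\|_1^2\|g\|_1^2}{81\,\cE[A;B]\,|A|}\,.
\]
\end{corollary}

\begin{proof}
For the first bound apply \eqref{f:weights} to the function $Y$ and the set $A$, with $\Lambda=\cE[A;B]|A|$. This bound is condition \eqref{cond:cover} for $f$ and $B$ with $\Lambda=9\cE[A;B]|A|$, so another application of \eqref{f:weights} gives the second one.
\end{proof}

Next we show how weights such as \eqref{f:h} control a sumset. As in Ruzsa's triangle inequality and in the ``paths of length three'' argument of \cite{SSV}, we count representations of a sum, in our case of the form $b+c=(b+x)+(c+y)-(x+y)$.

\begin{lemma}\label{l:count}
$(i)$ If $f$ is supported on $A$ and $g$ is supported on $B$, then
\begin{equation}\label{f:squares}
  \sum_{x,y}f^2(x)g^2(y)\,r_{A+B}(x+y)\ge\|f*g\|_2^2\,.
\end{equation}
$(ii)$ Let $A,B,C$ be sets and $h_1,h_2$ functions. For $b\in B$ and $c\in C$ put
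\[
  f_b(x)=A(x)h_1(b+x)\,,\qquad g_c(y)=A(y)h_2(c+y)\,.
\]
If $\|f_b*g_c\|_2^2\ge\theta>0$ for all $b\in B$ and $c\in C$, then
\[
  |B+C|\le\theta^{-1}|A|^2\|h_1\|_2^2\|h_2\|_2^2\,.
\]
\end{lemma}

\begin{proof}
For each $z$ the Cauchy--Schwarz inequality gives
\[
  (f*g)^2(z)\le r_{A+B}(z)\sum_{x+y=z}f^2(x)g^2(y)\,.
\]
Summing over $z$, we obtain $(i)$. For $(ii)$ consider the function
\[
  F(z)=\sum_{s,t}h_1^2(s)h_2^2(t)\,r_{A+A}(s+t-z)\,,
  \qquad \|F\|_1=|A|^2\|h_1\|_2^2\|h_2\|_2^2\,.
\]
Take $z=b+c$ and keep only the terms $s=b+x$, $t=c+y$ with $x,y\in A$. By $(i)$,
\[
  F(b+c)\ge\sum_{x,y}f_b^2(x)g_c^2(y)\,r_{A+A}(x+y)\ge\theta\,.
\]
Hence $\theta|B+C|\le\|F\|_1$.
\end{proof}

The following lemma removes the restriction on the size of $X$ from the definition of $\cE_2[A]$. It also explains the threshold $1/2$: of any two functions on $A$, one is at most the other on at least half of $A$.

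\begin{lemma}\label{l:half}
For any set $A$ one has $\cE[A]\le8\,\cE_2^2[A]$.
\end{lemma}

\begin{proof}
Let $M=\cE_2[A]$ and $X,Y\subseteq A$. Put $u=r_{A+X-X}/|X|^2$ and $v=r_{A+Y-Y}/|Y|^2$. The equation $a+x-x'=a'+y-y'$ can be written as $a+x+y'=a'+x'+y$. Therefore
\begin{equation}\label{f:uv}
  \langle u,v\rangle=\frac{\|A*X*Y\|_2^2}{|X|^2|Y|^2}\le\frac{|A|^2\,\E(X,Y)}{|X|^2|Y|^2}\,.
\end{equation}
Interchanging $X$ and $Y$ if necessary, we may assume that $Z=\{z\in A: u(z)\le v(z)\}$ has at least $|A|/2$ elements. Then
\[
  \sum_{z\in Z}u(z)\ge\frac{\E(Z,X)}{|X|^2}\ge\frac{|Z|^2}{M|A|}\,,
\]
and so
\[
  \langle u,v\rangle\ge\sum_{z\in Z}u^2(z)\ge\frac{|Z|^3}{M^2|A|^2}\ge\frac{|A|}{8M^2}\,.
\]
Together with \eqref{f:uv} this gives $\E(X,Y)\ge|X|^2|Y|^2/(8M^2|A|)$.
\end{proof}

We finish this section with analogues of Lemma \ref{l:cover} and Corollary \ref{c:weights} for $\cS[A]$. They use random choice followed by deletion, which was applied to direct sums in \cite{DSSS} and \cite{Sh1}. Given a set $X$ (possibly empty) and points $y_1,\dots,y_l$, put
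\begin{equation}\label{def:X*}
  X^*=\{x\in X ~:~ x+y_i-y_j\notin X\mbox{ for all } i\ne j\}\,.
\end{equation}
If $X^*\ne\emptyset$, then the points $y_i$ are distinct and the sum $X^*+\{y_1,\dots,y_l\}$ is direct. Hence for $X\subseteq A$ and $y_1,\dots,y_l\in B$ we always have
\begin{equation}\label{f:X*}
  |X^*|\le\cS[A;B]\,|A|/l\,.
\end{equation}

\begin{lemma}\label{l:cover_S}
Let $l\ge2\cS[A;B]$ be an integer. Then there is a function $h:\Gr\to[0,2l]$ such that $\|h\|_2^2\le2l^2|A|$ and $\sum_{x\in A}h(b+x)\ge|A|$ for all $b\in B$.
\end{lemma}

\begin{proof}
The functions $h:A+B\to[0,2l]$ with $\|h\|_2^2\le2l^2|A|$ form a compact convex set $\mathcal H$. By the minimax theorem it is enough to find, for each probability measure $\mu$ on $B$, some $h\in\mathcal H$ with $\langle h,A*\mu\rangle\ge|A|$.

Put $g=A*\mu$ and $u=\min\{g,1/l\}$. Choose $y_1,\dots,y_l$ independently according to $\mu$ and define $A^*$ by \eqref{def:X*}. For any fixed $z$ we have $z-y_j\in A$ with probability $g(z)$. So, for given $x$, $i$ and $y_i$, the probability that $x+y_i-y_j\in A$ for some $j\ne i$ is at most $\min\{1,lg(x+y_i)\}=lu(x+y_i)$. Using \eqref{f:X*}, we get
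\[
  \frac{|A|}{2}\le\mathbb E\,|A\setminus A^*|\le l^2\sum_{x\in A}\sum_y\mu(y)u(x+y)=l^2\sigma\,,
  \qquad\mbox{where }\ \sigma=\langle u,g\rangle\,.
\]
Take $h=|A|u/\sigma$. Then $\langle h,g\rangle=|A|$ and $h\le|A|/(l\sigma)\le2l$. Since $\|u\|_2^2\le\sigma$, we also have $\|h\|_2^2\le|A|^2/\sigma\le2l^2|A|$.
\end{proof}

\begin{lemma}\label{l:weights_S}
Let $l\ge2\cS[A]$ be an integer and let $|A|\ge128l^5$. Suppose that $f,g$ are supported on $A$, take values in $[0,2l]$, and satisfy $\|f\|_1,\|g\|_1\ge|A|$. Then $\|f*g\|_2^2\ge|A|^3/(16l^3)$.
\end{lemma}

\begin{proof}
Put $\pi=f/(2l)$, $\nu=g/\|g\|_1$ and $k=4l^2$. Then $\|\pi\|_1\ge|A|/(2l)$ and $\|\nu\|_2^2\le\|\nu\|_\infty\le2l/|A|$. Form a random set $X\subseteq A$ by including each $x$ with probability $\pi(x)$, and choose $y_1,\dots,y_k$ according to $\nu$, all choices being independent. By \eqref{f:X*},
\[
  |X^*|\le\frac{l|A|}{2k}=\frac{|A|}{8l}\le\frac{\|\pi\|_1}{4}\,.
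\]
Fix $i\ne j$. Treating the cases $y_i\ne y_j$ and $y_i=y_j$ separately, we see that the expected number of $x\in X$ with $x+y_i-y_j\in X$ is at most $\|\pi*\nu\|_2^2+\|\nu\|_2^2\|\pi\|_1$. Thus
\[
  \|\pi\|_1=\mathbb E\,|X|\le\frac{\|\pi\|_1}{4}+k^2\|\pi*\nu\|_2^2+\frac{32l^5}{|A|}\,\|\pi\|_1\,.
\]
The last term is at most $\|\pi\|_1/4$. Hence $\|\pi*\nu\|_2^2\ge\|\pi\|_1/(2k^2)\ge|A|/(64l^5)$, and it remains to multiply by $(2l\|g\|_1)^2\ge4l^2|A|^2$.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

We first prove asymmetric statements, in which $B$ and $C$ need not be subsets of $A$.

\begin{theorem}\label{t:triangle}
Let $A,B,C\subseteq\Gr$ be sets. Then
\begin{equation}\label{f:triangle}
  |B\pm C|\le9^4\,\cE_1[A;B]\,\cE_1[A;C]\,\cE[A]\,|A|\,.
\end{equation}
Further, for any $\d\in(0,1)$ there is a set $P$ such that $|(B+c)\setminus P|\le\d|B|$ for every $c\in C$ and
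\begin{equation}\label{f:triangle_almost}
  |P|\le81\,\d^{-1}\cE[A;B]\,\cE_1[A;C]\,|A|\,.
\end{equation}
\end{theorem}

\begin{proof}
The right--hand side of \eqref{f:triangle} does not change when $C$ is replaced by $-C$, so it suffices to estimate $|B+C|$. Condition \eqref{cond:cover} holds for the function $A$ and the set $B$ with $\Lambda=\cE_1[A;B]|A|$, and similarly for $C$. Lemma \ref{l:cover} gives $h_1,h_2$ with
\[
  \|h_1\|_2^2\le9\,\cE_1[A;B]\,|A|\,,\qquad\|h_2\|_2^2\le9\,\cE_1[A;C]\,|A|\,,
\]
for which the functions $f_b,g_c$ of Lemma \ref{l:count} satisfy $\|f_b\|_1,\|g_c\|_1\ge|A|$. By Corollary \ref{c:weights} we may apply Lemma \ref{l:count}$(ii)$ with $\theta=|A|^3/(81\cE[A])$, and \eqref{f:triangle} follows.

For the second assertion put $M=\cE[A;B]$. Applying Lemma \ref{l:cover} to the function $A$ and the set $-C$, we find $h$ with $\|h\|_2^2\le9\cE_1[A;C]|A|$ such that each function $w_c(x)=A(x)h(x-c)$, $c\in C$, has $\|w_c\|_1\ge|A|$. Define
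\[
  F(z)=\sum_s h^2(s)\,r_{A+B}(z+s)\,,\qquad
  \tau=\frac{\d|A||B|}{9M}\,,\qquad
  P=\{z:F(z)\ge\tau\}\,.
\]
We have $\|F\|_1\le9\cE_1[A;C]|A|^2|B|$, so the bound $|P|\le\|F\|_1/\tau$ gives \eqref{f:triangle_almost}.

Now fix $c\in C$ and put $Y=\{b\in B:b+c\notin P\}$. We may assume that $Y\ne\emptyset$. In the sum defining $F(b+c)$ keep only the terms $s=x-c$ with $x\in A$. Then \eqref{f:squares} and Corollary \ref{c:weights} yield
\[
  \tau|Y|>\sum_{b\in Y}F(b+c)\ge\sum_{b\in Y}\sum_x w_c^2(x)\,r_{A+B}(x+b)
  \ge\|w_c*Y\|_2^2\ge\frac{|A||Y|^2}{9M}\,.
\]
Therefore $|Y|<\d|B|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main_intr} and \ref{t:almost_intr}]
Recall that $\cE_1[A]\le\cE_2[A]\le\cE[A]$ and that $\cE[A]\le8\cE_2^2[A]$ by Lemma \ref{l:half}. Taking $B=C=A$ in \eqref{f:triangle}, we obtain
\[
  \frac{|A\pm A|}{|A|}\le9^4\,\cE_1^2[A]\,\cE[A]\le9^4\min\{8\,\cE_2^4[A],\ \cE^3[A]\}\,.
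\]
Similarly, for $B\subseteq A$ and $C=A$ the bound \eqref{f:triangle_almost} gives
\[
  \frac{|P|}{|A|}\le81\,\d^{-1}\cE_1[A]\,\cE[A]\le81\,\d^{-1}\min\{8\,\cE_2^3[A],\ \cE^2[A]\}\,,
\]
which is Theorem \ref{t:almost_intr}.

It remains to consider $\cS[A]$. Put $l=\lceil2\cS[A]\rceil$, so that $2\le l\le3\cS[A]$. We show that $|A\pm A|\le64l^7|A|$. If $|A|<128l^5$, this follows from $|A\pm A|\le|A|^2$. Otherwise let $B=A$, $C=\pm A$, and let $h_1,h_2$ be the functions given by Lemma \ref{l:cover_S} for $B$ and $C$. The corresponding functions $f_b,g_c$ satisfy the conditions of Lemma \ref{l:weights_S}. Hence Lemma \ref{l:count}$(ii)$ applies with $\theta=|A|^3/(16l^3)$, and
\[
  |A\pm A|\le\frac{16l^3}{|A|^3}\cdot|A|^2\cdot(2l^2|A|)^2=64l^7|A|\,.\qedhere
\]
\end{proof}

By the Pl\"unnecke--Ruzsa inequality $|nA-mA|\le\cD^{n+m}[A]\,|A|$ (see \cite{TV}), the exponent $7$ also replaces $36$ in the bounds of \cite{Sh1} for higher sumsets. We record two further consequences. The first one gives the exponent $3$ for the full sumset when half of $A$ has doubling $O(\cE_2[A])$.

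\begin{corollary}\label{c:core}
If $A'\subseteq A$ and $|A'|\ge|A|/2$, then $|A\pm A|\ll\cE_2^2[A]\,\cD[A']\,|A|$.
\end{corollary}

\begin{proof}
By definition, $\cE_1[A';A]\le\cE_2[A]|A|/|A'|\le2\cE_2[A]$. Also $\cE[A']\le\cD[A']$. Now apply \eqref{f:triangle} to the triple $A',A,A$.
\end{proof}

The second one is proved in \cite{Sh1} with $\kappa^{1/4}K^c$ in place of $\kappa^{1/2}K^{1/8}$, where $c>0$ is an unspecified constant.

\begin{corollary}\label{c:direct}
Let $|A+A|=K|A|$ and $\kappa\in(0,1/2)$. Then there is a direct sum $X+Y$ with $X,Y\subseteq A$, $|X|\ge(1/2-\kappa)|A|$ and $|Y|\gg\kappa^{1/2}K^{1/8}$.
\end{corollary}

\begin{proof}
Let $M=\cE_2[A]$ be attained at $X_0,Y_0$. Then $|X_0|\ge|A|/2$ and $\E(X_0,Y_0)\le|A||Y_0|^2/M$, and $M\gg K^{1/4}$ by Theorem \ref{t:main_intr}. Put $l=\max\{1,\lfloor\sqrt{\kappa M}\rfloor\}$ and choose $y_1,\dots,y_l\in Y_0$ uniformly and independently. In the notation \eqref{def:X*},
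\[
  \mathbb E\,|X_0\setminus X_0^*|\le l(l-1)\frac{\E(X_0,Y_0)}{|Y_0|^2}\le\kappa|A|\,.
\]
So for some choice of the points we can take $X=X_0^*$ and $Y=\{y_1,\dots,y_l\}$.
\end{proof}

\begin{remark}\label{r:sharp}
Inequality \eqref{f:triangle} and Lemma \ref{l:half} are sharp simultaneously, up to absolute constants. Let $F_1,\dots,F_4,U,V$ be linearly independent finite spaces over $\F_2$, where $|F_i|=d\ge4$. Put
\[
  H_1=F_1+F_2\,,\qquad H_0=F_2+F_3\,,\qquad H_2=F_3+F_4\,,
\]
\[
  A=H_0\cup H_1\cup H_2\,,\qquad B=H_1+U\,,\qquad C=H_2+V\,.
\]
Then $|A|=3d^2-2d$ and $|B+C|=d^4|U||V|$. For $Y\subseteq B$ we have $\E(A,Y)\ge\E(H_1,Y)\ge d^2|Y|^2/|U|$. Hence $\cE_1[A;B]\le3|U|$, and likewise $\cE_1[A;C]\le3|V|$.

Now let $X,Y\subseteq A$ and $|X|\ge|A|/2$. By symmetry we may assume that at least half of $Y$ lies in $H_0\cup H_1$. This part of $Y$ and the set $X\setminus H_2$, which has at least $d^2/4$ elements, both lie in $F_1+F_2+F_3$. By \eqref{f:CS} we get $\E(X,Y)\ge d|Y|^2/64$, so $\cE_2[A]\ll d$. Thus $\cE_1[A;B]\,\cE_1[A;C]\,\cE_2^2[A]\,|A|\ll|B+C|$.
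\end{remark}

\section{Lower bounds}
\label{sec:lower}

In this section we prove Theorem \ref{t:lower}. In both examples $A=A_0\cup B$, where $A_0$ is a union of large pieces and $B$ is a union of much smaller ones. Each piece of $B$ is aligned with some pieces of $A_0$, and the aligned pairs supply the energy. The sumset is large because of the pairs which are not aligned. For part $(i)$ the alignment is prescribed by the following family of sets.

\begin{lemma}\label{l:family}
Let $\a\in(0,1)$ and let $k$ be sufficiently large in terms of $\a$. Put
\[
  J=[k]\times[k]\,,\qquad m=\lfloor e^{\a k/16}\rfloor\,,\qquad R=\lceil16k/\a\rceil\,.
\]
Then there are $k$--element sets $J_1,\dots,J_m\subseteq J$ with the following properties.

$(a)$ At least $m(m-1)/8$ ordered pairs $(s,t)$ satisfy $J_s\cap J_t=\emptyset$.

$(b)$ For any $J'\subseteq J$ with $|J'|\ge\a k^2$, fewer than $R$ indices $s$ satisfy $|J_s\cap J'|<\a k/2$.
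\end{lemma}

\begin{proof}
Let $J_1,\dots,J_m$ be the graphs of independent uniformly random maps $[k]\to[k]$. Two of them are disjoint with probability $(1-1/k)^k\ge1/4$. The proportion of disjoint pairs is at most $1$, so $(a)$ holds with probability at least $1/7$.

For a fixed $J'$ as in $(b)$, the number $|J_s\cap J'|$ is a sum of $k$ independent indicators and has mean $|J'|/k\ge\a k$. By Chernoff's inequality it is less than $\a k/2$ with probability at most $e^{-\a k/8}$. Hence $(b)$ fails with probability at most
\[
  2^{k^2}m^Re^{-\a kR/8}\le2^{k^2}e^{-\a kR/16}\le(2/e)^{k^2}<1/7\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}$(i)$]
Apply Lemma \ref{l:family} with $\a=1/(16T)$ and a large $k$, and put $q=mk^2$. By Chebyshev's estimate the interval $[q,2q]$ contains at least $k^3$ primes. Splitting it into $k$ equal parts, we find distinct primes $p_j\in[q,2q]$, $j\in J$, whose ratios are at most $1+1/k$. Let $Q$ be their product and put
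\[
  W_j=\{x\in\Z: 0\le x<Q,\ p_j\mid x\}\,,\qquad V_s=\bigcap_{j\in J_s}W_j\,,
\]
\[
  A_0=\bigcup_{j\in J}W_j\,,\qquad A_s=2^{s+1}Q+V_s\quad(s\in[m])\,,
\]
\[
  B=\bigcup_{s=1}^mA_s\,,\qquad A=A_0\cup B\,.
\]
We have $Q/(2q)\le|W_j|\le Q/q$ and $|W_i\cap W_j|\le Q/q^2$ for $i\ne j$. Therefore
\[
  \frac{Q}{4m}\le\frac{Q}{2m}-\frac{Q}{2m^2}\le|A_0|\le\frac Qm\,,
  \qquad
  |B|\le\frac{mQ}{q^k}\le\frac{Q}{8Tm}\,,
\]
and in particular $|A|\le2Q/m$. If $v=\max_s|V_s|$, then $|V_s|\ge v/e$ for all $s$ by the choice of the primes.

{\it The size of $P$.}
Call a pair $(a,b)\in A_s\times A_t$, where $s,t\in[m]$, {\it free} if $J_s\cap J_t=\emptyset$. By property $(a)$ there are at least $m(m-1)v^2/(8e^2)\ge m^2v^2/67$ free pairs. Suppose that $P$ satisfies \eqref{f:almost} with $\d=1/100$. Then at most $|B|^2/100\le m^2v^2/100$ pairs in $B\times B$ have their sum outside $P$. So at least $m^2v^2/250$ free pairs have their sum in $P$.

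The sets $A_s+A_t$ with $1\le s<t\le m$ are pairwise disjoint. If $J_s\cap J_t=\emptyset$, then modulo $Q$ the sets $V_s$ and $V_t$ are subgroups of coprime indices. Hence each residue has exactly $|V_s||V_t|/Q$ representations in $V_s+V_t$. It follows that any integer is the sum of at most $2v^2/Q$ free pairs, and
\[
  |P|\ge\frac{m^2Q}{500}\ge\frac{m^3|A|}{1000}\,.
\]
Taking $P=A+A$, we get $\cD[A]\gg m^3$.

{\it The energy.}
Let $X,Y\subseteq A$ and $|X|\ge|A|/T$. We claim that
\begin{equation}\label{f:claim}
  \E(X,Y)\gg_T\frac{Q|Y|^2}{km^2}\,.
\end{equation}
Since $|X|\le|A|\le2Q/m$, this gives $\cE_T[A]\ll_T km\ll_T m\log m$.

The set $X'=X\cap A_0$ has at least $Q/(8Tm)=2\a k^2Q/q$ elements. Split it into disjoint, possibly empty, sets $X_j\subseteq W_j$ and put $J'=\{j\in J:|X_j|\ge\a Q/q\}$. Since $|X_j|\le Q/q$ for all $j$, we have $|J'|\ge\a k^2$. Call $s\in[m]$ {\it good} if $|J_s\cap J'|\ge\a k/2$. By property $(b)$, at most $R$ of the indices $0,1,\dots,m$ are not good, counting $0$ among them. Put $Y_s=Y\cap A_s$.

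Suppose first that the union $Y'$ of the sets $Y_s$ with $s$ not good contains at least half of $Y$. The sum $X'+Y'$ lies in $R$ intervals of $2Q$ integers each. By \eqref{f:CS},
\[
  \E(X,Y)\ge\frac{|X'|^2|Y'|^2}{2RQ}\ge\frac{\a^2Q|Y|^2}{2Rm^2}\,,
\]
and \eqref{f:claim} follows because $R\ll_T k$.

Otherwise the sets $Y_s$ with $s$ good contain at least half of $Y$. If $j\in J_s\cap J'$, then $X_j+Y_s$ consists of multiples of $p_j$ from an interval of $2Q$ integers, so $|X_j+Y_s|\le2Q/q$. Hence $\E(X_j,Y_s)\ge\a^2Q|Y_s|^2/(2q)$. Summing with the help of \eqref{f:super}, we obtain
\[
  \E(X,Y)\ge\frac{\a k}{2}\cdot\frac{\a^2Q}{2q}\sum_{s\ \mathrm{good}}|Y_s|^2
  \ge\frac{\a^3kQ}{4q}\cdot\frac{|Y|^2}{4m}=\frac{\a^3Q|Y|^2}{16km^2}\,.
\]
This proves \eqref{f:claim} in the second case as well.
\end{proof}

In this example $|A_0|\ge|A|/2$ and $\cD[A_0]\le2Q/|A_0|\le8m$. So it also shows that Corollary \ref{c:core} is sharp up to logarithmic factors.

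\begin{proof}[Proof of Theorem \ref{t:lower}$(ii)$]
Let $V=\F_2^r$, with the standard dot product, and let $\Gamma$ be the group of all maps $\gamma:V\to V$. In $\Gr=V\times V\times\Gamma$ consider the sets
\[
  A_0=\{(x,0,\gamma):\gamma(x)=0\}\,,
\]
\[
  B=\{(0,s,\gamma): s\ne0,\ \gamma(x)=0\mbox{ whenever } x\cdot s=0\}\,,
\]
and put $A=A_0\cup B$. Then $|A_0|=|\Gamma|=m^m$ and $|B|=(m-1)m^{m/2}\le|\Gamma|$.

Take $a=(x,0,\gamma)\in A_0$ and $b=(0,s,\gamma')\in B$. If $x\cdot s=0$, then $a+b$ belongs to
\[
  P_0=\{(x',s',\gamma'')\in\Gr:\gamma''(x')=0\}\,,\qquad|P_0|=m|\Gamma|\,.
\]
If $x\cdot s=1$, then there is no restriction on $\gamma'(x)$, and $\gamma+\gamma'$ is equidistributed in $\Gamma$ as $\gamma,\gamma'$ vary. Thus half of the pairs in $A_0\times B$ have $x\cdot s=1$, and their sums are equidistributed over a set of size $m(m-1)|\Gamma|/2$. A set $P$ satisfying \eqref{f:almost} with $\d=1/100$ contains at least $49/50$ of this set. Hence $|P|\gg m^2|A|$, and in particular $\cD[A]\gg m^2$.

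To estimate $\cE[A]$ we show that
\begin{equation}\label{f:claim2}
  \E(X,Y)\ge\frac{|X|^2|Y|^2}{16m|\Gamma|}
\end{equation}
whenever each of $X,Y$ is contained in $A_0$ or in $B$. Any subset of $A$ has at least half of its elements in one of these two sets, so \eqref{f:claim2} implies $\cE[A]\le256m$.

Each of $A_0$ and $B$ lies in a subgroup of size $m|\Gamma|$. So it remains to treat the case $X\subseteq A_0$, $Y\subseteq B$. Let $\xi(x)$ be the proportion of the elements of $X$ with first coordinate $x$, and let $\eta(s)$ be the proportion of the elements of $Y$ with second coordinate $s$. Splitting $X$ and $Y$ according to these coordinates and using \eqref{f:CS} and \eqref{f:super}, we get
\[
  \E(X,Y)\ge\frac{|X|^2|Y|^2}{|\Gamma|}\,\|\xi\|_2^2\|\eta\|_2^2\,.
\]
This gives \eqref{f:claim2} if $\|\xi\|_2^2\|\eta\|_2^2\ge1/(4m)$. Otherwise, by the Cauchy--Schwarz inequality and Parseval's identity (this is Lindsey's lemma),
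\[
  \Big|\sum_{x,s}\xi(x)\eta(s)(-1)^{x\cdot s}\Big|\le\sqrt m\,\|\xi\|_2\|\eta\|_2\le\frac12\,.
\]
Then at least a quarter of the pairs in $X\times Y$ have $x\cdot s=0$. Their sums lie in $P_0$, and \eqref{f:claim2} follows from \eqref{f:CS}.
\end{proof}

We leave open whether $\cD[A]\le\cE_2^{3+o(1)}[A]$ as $\cE_2[A]\to\infty$, that is, whether the optimal exponent of Theorem \ref{t:almost_intr} remains valid for the full sumset.

\end{document}
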